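\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}} \def\OO{{\mathcal O}}
\def\pp{{\mathfrak p}} \def\qq{{\mathfrak q}} \def\zz{{\mathfrak z}} \def\mm{{\mathfrak m}}
\def\ini{\operatorname{in}} \def\gr{\operatorname{gr}}
\def\Spec{\operatorname{Spec}} \def\Hom{\operatorname{Hom}} \def\Ext{\operatorname{Ext}}

\begin{document}

\title{Smoothability and the Weierstrass property of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pinkham, the monomial curve of a Weierstrass semigroup is smoothable. We prove that the converse fails in every embedding dimension at least four, and also for Gorenstein curves. One example is $\langle 20,21,23,24\rangle$. The examples belong to shifted families $\langle m+A\rangle$, where $A$ is a fixed set of integers with minimum $0$ and maximum $w$. We show that the Weierstrass property of $\langle m+A\rangle$ is eventually periodic in $m$ with period $w$, and that for almost all $A$ it fails whenever $m>w^2$.
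\end{abstract}
\maketitle

\section{Introduction}

We work over $K=\mathbb C$. Let $H$ be a numerical semigroup, and let $C(H)=\Spec K[H]$ be its monomial curve. One calls $H$ \emph{Weierstrass} if there are a smooth projective curve $X$ and a point $P\in X$ such that $H$ is the set of pole orders at $P$ of the functions regular on $X\setminus P$. The problem of deciding which semigroups are Weierstrass goes back to Hurwitz \cite{Hu}. Pinkham \cite{Pi} proved that $H$ is Weierstrass exactly when $C(H)$ has a smoothing of negative weight. In particular, the singularity of $C(H)$ is then \emph{smoothable}: it has a flat deformation with smooth general fibre. To our knowledge, it has remained open whether the condition on the weight can be dropped.

\begin{Question}\label{Q}
If $C(H)$ is smoothable, must $H$ be Weierstrass?
\end{Question}

The first non-Weierstrass semigroups, due to Buchweitz \cite{Bu}, do not decide this, because their curves have no smoothing at all. St\"ohr and Torres \cite{To} obtained symmetric non-Weierstrass semigroups from double covers. See \cite{St} for an account of non-smoothable curves. Recently, Eisenbud and Schreyer \cite{ES} found non-Weierstrass semigroups with four generators, such as $\langle 6,9,13,16\rangle$. We answer Question \ref{Q} in the negative.

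\begin{Theorem}\label{main}
Let $w\ge4$, $2\le c\le w-2$, and $m=aw$ with $a\ge5$. Let
$$H=\langle m+i : 0\le i\le w,\ i\ne c\rangle .$$
Then $C(H)$ is smoothable, and $H$ is not Weierstrass.
\end{Theorem}

This gives examples with any number $w\geq 4$ of generators. Symmetric examples are given in Corollary \ref{sym}.

Our starting point is Vu's proof of the Herzog--Srinivasan conjecture \cite{V}. Let $A=\{0=c_1<\cdots<c_n=w\}$ be a set of integers with greatest common divisor $1$, and let
$$H_m=\langle m+c_1,\dots,m+c_n\rangle .$$
Vu observed that for large $m$ the resolution of $K[H_m]$ separates into two parts. The part of low degree resolves the cone over the projective monomial curve of $A$. The part of high degree is governed by the two ends of that curve, and is merely shifted when $m$ increases by $w$.

We apply this separation to a smooth curve $X$ with semigroup $H_m$. The low degree equations of $X$ must define a surface, whose degree and sectional genus depend only on $A$. The normalization of this surface may carry more sections than $X$ can accept. The principle that a piece of the resolution survives all deformations of negative weight is also the basis of \cite{ES}, and we claim no novelty for the mere existence of four-generated non-Weierstrass semigroups. Here the piece is supplied by Vu's separation, for arbitrary $A$, and the obstruction comes from the Riemann--Roch theorem on the surface.

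Let $iA$ be the set of sums of $i$ elements of $A$, with $0A=\{0\}$. Let $g$ be the total number of gaps of the two semigroups generated by $A$ and by $w-A$.

\begin{Theorem}\label{crit}
Assume that $n\ge3$, $m>w(w-n+4)$, and $H_m$ is Weierstrass. Then
$$\sum_{i=0}^k\big(iw+1-g-|iA|\big)\le0\quad\text{for all }k\ge0 .$$
In particular, $A$ omits at most $2g$ integers of $[0,w]$.
\end{Theorem}

When $A$ is the whole interval, the curves with semigroup $H_m$ are Castelnuovo curves and were studied by Pflueger \cite{Pf}. By contrast, almost every $A$ violates the condition of Theorem \ref{crit} (Corollary \ref{almost}).

\begin{Example}
Let $A=\{0,1,3,4\}$. Then $g=0$, and we have
\begin{center}
\begin{tabular}{c|ccccc}
$i$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
$4i+1$ & $1$ & $5$ & $9$ & $13$ & $17$\\
$|iA|$ & $1$ & $4$ & $9$ & $13$ & $17$
\end{tabular}
\end{center}
Hence $\langle m,m+1,m+3,m+4\rangle$ is not Weierstrass for any $m\ge17$. For $m=20$, consider the affine curve defined by
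$$\operatorname{rank}\begin{pmatrix}y_0&y_1&y_2&y_3\\ y_1-1&y_2&y_3+1&y_4\end{pmatrix}\le1,\qquad y_4^5-y_0^6+\ell=0,$$
where $\ell$ is a general linear combination of $y_0,y_1-1,y_3,y_4$. It is smooth. Forgetting $y_2$ glues its two points $(0,1,\pm1,0,0)$ to a node. The resulting curve is a deformation of $C(\langle20,21,23,24\rangle)$, which is therefore smoothable.
\end{Example}

The high degree part of the resolution leads to an analogue of Vu's theorem for Hurwitz's problem.

\begin{Theorem}\label{per}
For all large $m$, the semigroup $H_m$ is Weierstrass if and only if $H_{m+w}$ is Weierstrass.
\end{Theorem}

Section \ref{prelim} fixes notation and records the two facts on shifted families that we use. In Section \ref{surface} we construct the surface and prove Theorem \ref{crit}. In Section \ref{periodic} we move the curve on this surface and prove Theorem \ref{per}. In Section \ref{smooth} we construct the nodal deformations, prove Theorem \ref{main}, and derive the symmetric examples.

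\section{Preliminaries}\label{prelim}

Semigroups with at most two generators are Weierstrass, so we assume $n\ge3$. We use the following notation and facts.

\begin{itemize}
\item The ring $S=K[x_1,\dots,x_n]$ is bigraded by $\deg x_i=(1,c_i)$. Let $\Sigma\subseteq\ZZ^2$ be the semigroup generated by these vectors. Write $T=K[\Sigma]=S/J$, with basis $t^s$ for $s\in\Sigma$.
\item The \emph{$m$-weight} of the bidegree $(l,r)$ is $lm+r$. Thus $H_m$ is the set of $m$-weights of $\Sigma$. Two bidegrees have the same $m$-weight exactly when they differ by a multiple of $\zeta_m=(1,-m)$.
\item Let $\Gamma_1$ and $\Gamma_2$ be the semigroups generated by $A$ and by $w-A$. By Nathanson's theorem \cite{Na}, for all large $l$,
\begin{equation}\label{ends}
(l,r)\in\Sigma\iff r\in\Gamma_1\text{ and }lw-r\in\Gamma_2 .
\end{equation}
In particular, the Hilbert polynomial of $T$ is $lw+1-g$.
\item Let $\rho=w-n+4$. By \cite{GLP}, the ideal of an integral nondegenerate curve of degree $w$ in $\PP^{n-1}$ is $(w-n+3)$-regular. So the minimal generators of $J$ and their minimal syzygies have degree at most $\rho$. Moreover,
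\begin{equation}\label{HP}
|lA|=lw+1-g\quad\text{for }l\ge\rho-2,\qquad\text{and hence}\qquad g\le(\rho-2)w .
\end{equation}
\item For $f\in S$, let $\ini(f)$ be the component of lexicographically largest bidegree, and let $\ini_m(f)$ be the component of largest $m$-weight. We use the same symbols for initial ideals, and for initial forms in quotients of $S$.
\end{itemize}

The next two lemmas are the forms in which we use the separation and the double cone structure of \cite{V}.

\begin{Lemma}\label{sep}
Assume that $lw<m$. A monomial has $m$-weight at most $l(m+w)$ if and only if it has degree at most $l$. On the bidegrees of these monomials, the order by $m$-weight is the lexicographic order. In particular,
$$\big|H_m\cap[0,l(m+w)]\big|=\sum_{i=0}^l|iA| .$$
\end{Lemma}

\begin{proof}
The monomials of degree $i$ have $m$-weights in $[im,im+iw]$, and $im+iw<(i+1)m$ for $i\le l$.
\end{proof}

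Let $E_m=\{s\in\Sigma: s-\zeta_m\in\Sigma\}$. It is an ideal of $\Sigma$, and we write $K[E_m]$ for the corresponding ideal of $T$.

\begin{Lemma}\label{two}
The following hold for all large $m$.
\begin{enumerate}
\item The $m$-weight is a bijection $\Sigma\setminus E_m\to H_m$. The kernel of $T\to K[H_m]$ is generated by the $t^s-t^{s-\zeta_m}$, where $s$ runs over the minimal generators of $E_m$.
\item $E_{m+kw}=E_m+(k,0)$ for all $k\ge0$.
\item Every minimal generator $(l,r)$ of $E_m$ has $r<m$.
\item The module $\Ext^1_T(K[E_m],T)$ has finite length.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $s=(l,r)$, and suppose that $s$ and $s+i\zeta_m$ lie in $\Sigma$ with $i\ge1$. Then $lw\ge r\ge m$, so \eqref{ends} applies in degrees at least $l$. For a point $(l',r')=s+i'\zeta_m$ with $0<i'<i$, both $r'$ and $l'w-r'$ are at least $m$. Hence this point lies in $\Sigma$. So the elements of $\Sigma$ of a given $m$-weight form a progression with difference $\zeta_m$, which proves (1).

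By \eqref{ends} again,
$$E_m=\{(l,r): r\in\Gamma_1,\ lw-r\in m+w+\Gamma_2\}.$$
This gives (2). If $(l,r)\in E_m$ and $r\ge m$, then $(l-1,r-w)\in E_m$, which gives (3). The same description shows that $K[E_m]$ becomes $T_{x_1}$ after inverting $x_1$, and $t^{\zeta_m}T_{x_n}$ after inverting $x_n$. Since $x_1,x_n$ is a system of parameters of $T$, the module $K[E_m]$ is locally free away from the origin. This gives (4).
\end{proof}

By a \emph{model} of a numerical semigroup $H$ we mean a $K$-algebra $B$ with an increasing filtration $B=\bigcup_{k\ge0}B_{\le k}$ such that $\gr B\cong K[H]$ as graded algebras. The following lemma is standard; compare \cite{Pi}.

\begin{Lemma}\label{model}
\begin{enumerate}
\item $H$ is Weierstrass if and only if it has a model $B$ with $\Spec B$ smooth.
\item If $H$ has a model $B$ such that all singularities of $\Spec B$ are nodes, then $C(H)$ is smoothable.
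\end{enumerate}
\end{Lemma}

\begin{proof}
If $(X,P)$ has semigroup $H$, then $\OO(X\setminus P)$, filtered by pole order, is a model. Conversely, a model $B$ is a domain. If $f\in B$ has filtration degree $d>0$, then $B$ is free of rank $d$ over $K[f]$. So the fraction field of $B$ is the function field of a smooth projective curve $X$, and the filtration degree is the pole order at some point $P$. The function $f$ has degree $d$ on $X$, so $P$ is its only pole. Hence the normalization of $B$ is $\OO(X\setminus P)$. This proves (1).

The Rees algebra of $B$ defines a flat family over $\mathbb A^1$ with special fibre $C(H)$ and all other fibres isomorphic to $\Spec B$. Thus, under the hypothesis of (2), the semiuniversal deformation of the singularity of $C(H)$ has fibres with at most nodes arbitrarily near the origin. By openness of versality \cite[Chapter II, Section 1]{GLS}, this deformation is jointly versal for the singular points of each nearby fibre. Nodes are smoothable, so there are smooth fibres arbitrarily near the origin.
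\end{proof}

\section{A surface containing every curve with semigroup $H_m$}\label{surface}

The goal of this section is Theorem \ref{crit}. Assume that $m>\rho w$, and that $(X,P)$ is a smooth pointed curve with semigroup $H_m$. Let $B=\OO(X\setminus P)$. Fix a local parameter at $P$, and choose $f_i\in B$ with pole order $m+c_i$ and leading coefficient $1$. Let $\pi\colon S\to B$ send $x_i$ to $f_i$.

By subtracting leading terms, we see that each element of $B$ of pole order $d$ is the image of a polynomial of $m$-weight $d$. In particular, $\pi$ is surjective. If $\pi(f)=0$, then $\ini_m(f)$ vanishes in $K[H_m]$.

\begin{Lemma}\label{lift}
There is an ideal $J'\subseteq\ker\pi$ such that $\ini(J')=J$, and $\ini_{m'}(J')=J$ for all $m'\ge m$.
\end{Lemma}

\begin{proof}
Let $g_1,\dots,g_p$ be bihomogeneous minimal generators of $J$. The pole order of $\pi(g_i)$ is smaller than the $m$-weight of $g_i$. So there is $G_i\in\ker\pi$ with $\ini_m(G_i)=g_i$. Let $J'=(G_1,\dots,G_p)$.

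Let $f\in\ker\pi$ have $m$-weight at most $\rho(m+w)$. By Lemma \ref{sep}, the form $\ini_m(f)$ is bihomogeneous. It vanishes in $K[H_m]$, so it lies in $J$. By induction on the weight, $f=\sum q_iG_i$, where no $q_iG_i$ has larger $m$-weight than $f$.

Let $\sum r_ig_i=0$ be a bihomogeneous minimal syzygy. It has degree at most $\rho$, so the previous paragraph applies to $f=\sum r_iG_i$. We get
$$\sum r_iG_i=\sum q_iG_i,$$
where each $q_iG_i$ has smaller $m$-weight than the syzygy. All polynomials here have degree at most $\rho$. On their bidegrees, the lexicographic order and the orders by $m'$-weight, for $m'\ge m$, coincide by Lemma \ref{sep}. Thus every minimal syzygy lifts with respect to each of these orders. By Buchberger's criterion, the $G_i$ form a standard basis for each of them.
\end{proof}

Let $T'=S/J'$. Its associated graded ring is $T$, so $T'$ is a domain. Let $Y\subseteq\PP^n$ be the closure of $\Spec T'$. The lexicographic order refines the degree, so the Hilbert function of $Y$ is $k\mapsto\sum_{i\le k}|iA|$. Hence $Y$ is an integral surface of degree $w$. By Bertini's theorem and \eqref{HP}, a general hyperplane section of $Y$ is an integral curve of arithmetic genus $g$. Let $\tilde g\le g$ be its geometric genus.

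Let $\tilde Y$ be the normalization of $Y$, and let $L$ be the pullback of $\OO(1)$ to $\tilde Y$.

\begin{Lemma}\label{RR}
For all $k\ge0$, we have $h^0(\tilde Y,L^k)\ge\sum_{i=0}^k(iw+1-\tilde g)$.
\end{Lemma}

\begin{proof}
The preimage $D\subseteq\tilde Y$ of a general hyperplane is a smooth connected curve of genus $\tilde g$, and $L$ has degree $w$ on it. Mumford's vanishing theorem \cite{Mu} says that $H^1(\tilde Y,L^{-1})=0$ for an ample line bundle on a normal projective surface in characteristic zero. Therefore $h^1(\OO_{\tilde Y})\le h^1(\OO_D)=\tilde g$.

The exact sequences $0\to L^{i-1}\to L^i\to L^i|_D\to0$ give
$$\chi(L^i)=\chi(L^{i-1})+iw+1-\tilde g,\qquad h^2(L^i)\le h^2(L^{i-1}).$$
Consequently,
$$h^0(L^k)\ge\chi(L^k)-h^2(L^k)\ge1-h^1(\OO_{\tilde Y})+\sum_{i=1}^k(iw+1-\tilde g),$$
and the lemma follows.
\end{proof}

\begin{Proposition}\label{ineq}
If $kw<m$, then $\sum_{i=0}^k\big(iw+1-\tilde g-|iA|\big)\le0$.
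\end{Proposition}

\begin{proof}
The morphism $(1:f_1:\cdots:f_n)\colon X\to\PP^n$ pulls $\OO(1)$ back to $\OO_X((m+w)P)$. Since $\pi$ is surjective, it is birational onto its image $\bar X$. So $\bar X$ is a curve of degree $m+w$, and it lies on $Y$.

If $\bar X$ were contained in the singular locus of $Y$, a general hyperplane section of $Y$ would have at least $m+w$ singular points. This is impossible, because its arithmetic genus $g$ is less than $m$ by \eqref{HP}. Hence $X\to Y$ lifts to a morphism $X\to\tilde Y$, birational onto a curve of $L$-degree $m+w$.

The divisor of a nonzero section of $L^k$ has $L$-degree $kw<m+w$, so it cannot contain this curve. Thus restriction to $X$ is injective on $H^0(\tilde Y,L^k)$. By Lemma \ref{sep},
$$h^0(\tilde Y,L^k)\le h^0\big(X,\OO_X(k(m+w)P)\big)=\sum_{i=0}^k|iA| .$$
Now apply Lemma \ref{RR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
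Since $\tilde g\le g$, Proposition \ref{ineq} gives the inequality for $k\le\rho$. The terms with $i>\rho$ vanish by \eqref{HP}, so it holds for all $k$. For $k=1$ it reads $w+1-n\le2g$.
\end{proof}

\begin{Corollary}\label{almost}
Among the subsets $A\subseteq[0,w]$ containing $0$ and $w$, the proportion for which $H_m$ is non-Weierstrass for every $m>w^2$ tends to $1$ as $w\to\infty$.
\end{Corollary}

\begin{proof}
Let $\lambda=\lfloor w^{1/3}\rfloor$. With probability tending to $1$, the set $A$ omits at least $w/3$ integers of $[0,w]$, and contains two consecutive integers in each of $[1,\lambda]$ and $[w-\lambda,w-1]$. Then $A$ has greatest common divisor $1$, and $n\ge4$, so $\rho\le w$. The semigroup $\langle p,p+1\rangle$ has $\binom p2$ gaps, so $g\le\lambda^2$. For large $w$ we get $2g<w/3$, and Theorem \ref{crit} applies.
\end{proof}

\section{Periodicity of the Weierstrass property}\label{periodic}

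In this section we prove Theorem \ref{per}. We keep the notation of Section \ref{surface}, and assume that $m$ exceeds a sufficiently large constant depending only on $A$. We write $\zeta=\zeta_m$ and $E=E_m$. Let $\pp$ be the kernel of $T'\to B$, a prime of height one. The curves with larger semigroups will be defined by ideals $\phi\pp\subseteq T'$, for suitable rational functions $\phi$.

\begin{Lemma}\label{isolated}
The surface $Y$ has only finitely many singular points.
\end{Lemma}

\begin{proof}
If $\tilde g<g$, the sum in Proposition \ref{ineq} is at least
$$k+1+\sum_{i=0}^k\big(iw+1-g-|iA|\big).$$
By \eqref{HP}, this is positive for some $k$ depending only on $A$. This contradicts the proposition when $m>kw$. So $\tilde g=g$, and a general hyperplane section of $Y$ is smooth.
\end{proof}

For each $s\in\Sigma$, choose a monomial $x^s$ of bidegree $s$. By Lemma \ref{lift}, these form a basis of $T'$. This basis is adapted to the lexicographic filtration and to the filtrations by $m'$-weight for $m'\ge m$. For each of these filtrations the associated graded ring is the domain $T$, so initial forms are multiplicative. For a fixed $h\in T'$, we have $\ini_{m'}(h)=\ini(h)$ when $m'$ is large.

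\begin{Lemma}\label{init}
We have $\ini(\pp)=K[E]$.
\end{Lemma}

\begin{proof}
Let $s=(l,r)$ be a minimal generator of $E$. The function $\pi(x^s-x^{s-\zeta})$ has pole order less than $lm+r$. So $\pp$ contains an element
$$h_s=x^s-x^{s-\zeta}+(\text{terms of $m$-weight less than }lm+r).$$
By Lemma \ref{two}(3), we have $r<m$. Hence each bidegree of $m$-weight less than $lm+r$ is lexicographically smaller than $s$. So is $s-\zeta$. Thus $\ini(h_s)=t^s$, and $K[E]\subseteq\ini(\pp)$.

By Lemma \ref{two}(1), the $x^u$ with $u\notin E$ have distinct pole orders in $B$. They are therefore linearly independent modulo $\pp$, which forces equality.
\end{proof}

Let $M=T':\pp$, taken in the fraction field of $T'$. We identify $M$ with $\Hom_{T'}(\pp,T')$.

\begin{Lemma}\label{psi}
There are $k_0\ge0$ and $\psi\in M$ such that
$$\ini(\psi h_s)=t^{s-\zeta+k_0(1,w)}$$
for every minimal generator $s$ of $E$.
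\end{Lemma}

\begin{proof}
By Lemma \ref{init}, the minimal bigraded free resolution of $K[E]$ over $T$ lifts to a filtered free resolution of $\pp$ over $T'$, in which the first free module maps its basis to the $h_s$. Let $C^0\xrightarrow{d}C^1\xrightarrow{d}C^2$ be the beginning of the dual complex. Then $\ker(d\colon C^0\to C^1)=M$, and the associated graded complex computes $\Ext_T(K[E],T)$. Each step of the filtration of $C^i$ is finite-dimensional.

Since $E-\zeta\subseteq\Sigma$, multiplication by $t^{k(1,w)-\zeta}$ is a cocycle in $\gr C^0$ for every $k\ge0$. Choose $\psi_k\in C^0$ with this initial form. The initial form of $d\psi_k$ is a cocycle of smaller bidegree. If it is a coboundary, we can lower the bidegree of $d\psi_k$ by changing $\psi_k$ in lower terms.

By Lemma \ref{two}(4), we may repeat this until all the $d\psi_k$ lie in one finite-dimensional step of the filtration of $C^1$. Then some nontrivial linear combination $\psi$ of the $\psi_k$ satisfies $d\psi=0$. Let $k_0$ be the largest index occurring in it, and normalize the coefficient of $\psi_{k_0}$ to be $1$.
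\end{proof}

\begin{Proposition}\label{up}
The semigroup $H_{m+kw}$ is Weierstrass for all large $k$.
\end{Proposition}

\begin{proof}
Let $Z$ be the singular locus of $\Spec T'$, which is finite by Lemma \ref{isolated}, and let $\zz$ be its ideal. Choose a finite-dimensional subspace $W\subseteq M$ that surjects onto $M/\zz^2M$ and contains a set of generators of $\zz^2M$. For $k\geq k_0$ and $\eta\in W$, put
$$m'=m+kw,\qquad\phi=x_1^k-x_n^{k-k_0}\psi+\eta\in M,\qquad B'=T'/\phi\pp .$$

We first show that, for large $k$ and any $\eta\in W$, the ring $B'$ filtered by $m'$-weight is a model of $H_{m'}$. Let $s$ be a minimal generator of $E$, and let $s'=s+(k,0)$. For large $k$ we have
$$\ini_{m'}(x_1^kh_s)=t^{s'},\qquad\ini_{m'}(x_n^{k-k_0}\psi h_s)=t^{s-\zeta+k(1,w)}=t^{s'-\zeta_{m'}} .$$
These two monomials have the same $m'$-weight, which is at least $km'$. The element $\eta h_s$ has degree bounded independently of $k$, so its $m'$-weight is smaller. Hence
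$$\ini_{m'}(\phi h_s)=t^{s'}-t^{s'-\zeta_{m'}} .$$
By Lemma \ref{two}(1) and (2), $\gr B'$ is a quotient of $K[H_{m'}]$.

For the lexicographic filtration, we have $\ini(\phi h_s)=t^{(k,0)}\ini(h_s)$. Since initial forms are multiplicative, $\ini(\phi\pp)=K[E+(k,0)]=K[E_{m'}]$. So $B'$ is infinite-dimensional. Every proper quotient of $K[H_{m'}]$ is finite-dimensional, and therefore $\gr B'=K[H_{m'}]$. In particular, $B'$ is a one-dimensional domain.

It remains to choose $\eta$ so that $\Spec B'$ is smooth. Choose $\eta$ with $\phi\equiv1$ modulo $\zz^2M$, and then add to it a general element of $W\cap\zz^2M$. Outside $Z$, the surface is smooth, $M$ is a line bundle generated by $W\cap\zz^2M$, and $\Spec B'$ is the zero scheme of its section $\phi$. By Bertini's theorem, $\Spec B'$ is smooth outside $Z$.

Let $\mm$ be the maximal ideal of a point of $Z$. Since $(\phi-1)\pp\subseteq\zz^2$, we have $\phi\pp+\mm^2=\pp+\mm^2$. So either the point lies on neither $\Spec B'$ nor $\Spec B$, or the two curves have the same tangent space there. As $\Spec B$ is smooth, so is $\Spec B'$. We conclude by Lemma \ref{model}(1).
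\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Fix a residue class modulo $w$. If it contains arbitrarily large $m$ with $H_m$ Weierstrass, then Proposition \ref{up} shows that $H_m$ is Weierstrass for all large $m$ in the class. Otherwise $H_m$ is non-Weierstrass for all large $m$ in the class. There are finitely many classes, so the theorem follows.
\end{proof}

\section{Smoothability of monomial curves}\label{smooth}

In this section we prove Theorem \ref{main} by constructing a model with a single node. Let $w,c,m,a$ and $H$ be as in that theorem. Let $A=[0,w]\setminus\{c\}$, so that $H=H_m$, and let $H^+=\langle m,m+1,\dots,m+w\rangle$. Since $A$ contains $0,1,w-1,w$ and omits a single integer, we have $lA=[0,lw]$ for $l\ge2$. Therefore
\begin{equation}\label{colength}
H=H^+\setminus\{m+c\}.
\end{equation}

Let $S^+=K[y_0,\dots,y_w]$, where $y_i$ has weight $m+i$. Let $T^+=S^+/J^+$ be the coordinate ring of the rational normal curve of degree $w$. Put $\gamma_{c-1}=1$, $\gamma_{c+1}=-1$, and $\gamma_i=0$ for all other $i$. Let $\qq$ be the ideal of $2\times2$ minors of
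$$\begin{pmatrix}y_0&y_1&\cdots&y_{w-1}\\ y_1-\gamma_1&y_2-\gamma_2&\cdots&y_w-\gamma_w\end{pmatrix}.$$

\begin{Lemma}\label{scroll}
The initial ideal of $\qq$ with respect to the weight is $J^+$, and $U=\Spec S^+/\qq$ is a smooth surface.
\end{Lemma}

\begin{proof}
The initial forms of the minors generate $J^+$. For the reverse inclusion, map $S^+$ to $K[x,z]$ by the rules $y_0=x$ and $y_i=zy_{i-1}+\gamma_i$. This map kills $\qq$. If $x$ has weight $m$ and $z$ has weight $1$, the image of $y_i$ has leading term $xz^i$. So the initial form of each element of $\qq$ vanishes under $y_i\mapsto xz^i$, and hence lies in $J^+$.

Both $y_{c-1}$ and $y_{c-1}-1$ are entries of the matrix, so the matrix has rank exactly one at each point of $U$. Where the first row is nonzero, the second row is a regular multiple $z$ of it, and $(z,y_0)$ identifies this part of $U$ with an open subset of $\mathbb A^2$. Where the second row is nonzero, $(1/z,y_w)$ does the same.
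\end{proof}

Let $V$ be the span of $y_{c-1}-1$ and the $y_i$ with $i\ne c-1,c$. Modulo $V$, the ideal $\qq$ is generated by $1-y_c^2$. So $V$ cuts out on $U$ two reduced points $Q_+$ and $Q_-$, which differ only in the coordinate $y_c$. Let
$$F_0=y_w^a-y_0^{a+1}.$$
This polynomial is homogeneous for the weight, because $m=aw$. It vanishes at $Q_+$ and $Q_-$.

\begin{Lemma}\label{plus}
For general $\ell\in V$, the ring $B^+=S^+/(\qq,F_0+\ell)$ is a model of $H^+$. The curve $\Spec B^+$ is smooth and contains $Q_+$ and $Q_-$.
\end{Lemma}

\begin{proof}
The linear system spanned by $F_0$ and $V$ has base locus $\{Q_+,Q_-\}$ on $U$. By Bertini's theorem, its general member is smooth away from these points. It is also smooth at these points, since $V$ generates their maximal ideals.

The initial form of $F_0+\ell$ is $F_0$, and $T^+$ is a domain. So $\gr B^+=T^+/(F_0)$ by Lemma \ref{scroll}. The ring $T^+$ is generated over $K[y_0,y_w]$ by $1,y_1,\dots,y_{w-1}$. Hence $T^+/(F_0)$ is generated over $K[y_0]$ by $aw=m$ elements. It surjects onto $K[H^+]$, which is free of rank $m$ over $K[y_0]$. So this surjection is an isomorphism.
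\end{proof}

\begin{Proposition}\label{node}
The semigroup $H$ has a model $B$ such that $\Spec B$ has exactly one singular point, which is a node.
\end{Proposition}

\begin{proof}
Let $B\subseteq B^+$ be the subalgebra generated by the $y_i$ with $i\ne c$, with the induced filtration. Then $\gr B\supseteq K[H]$. By \eqref{colength}, $B$ has codimension at most one in $B^+$. On the other hand,
$$B\subseteq\{f\in B^+: f(Q_+)=f(Q_-)\},$$
and the right side has codimension one. So this inclusion is an equality, and $\gr B=K[H]$. Thus $\Spec B$ is obtained from the smooth curve $\Spec B^+$ by gluing $Q_+$ and $Q_-$ to a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $C(H)$ is smoothable by Proposition \ref{node} and Lemma \ref{model}(2). The set $A$ has $n=w$ elements and $g=0$, and $m>4w=w(w-n+4)$. Since $A$ omits one integer of $[0,w]$, Theorem \ref{crit} shows that $H$ is not Weierstrass.
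\end{proof}

We end with symmetric examples, whose curves are Gorenstein. The construction and the argument that they are not Weierstrass are due to St\"ohr and Torres \cite{To}. The new point is their smoothability. Let $f$ be the largest gap of $H$, and let $\Omega=\{f-k: k\in\ZZ\setminus H\}$. For odd $b$, put
$$H(b)=\{2h: h\in H\}\cup\{2u+b: u\in\Omega\}.$$

\begin{Corollary}\label{sym}
For all large odd $b$, the set $H(b)$ is a symmetric numerical semigroup. It is not Weierstrass, and $C(H(b))$ is smoothable.
\end{Corollary}

\begin{proof}
Let $B$ be as in Proposition \ref{node}, and complete $\Spec B$ by the smooth point $P$ to a projective nodal curve. By duality, the dualizing sheaf has a section over $\Spec B$ of order exactly $k-1$ at $P$ if and only if $k\notin H$. Dividing by one of order $f-1$, we obtain an invertible fractional ideal $\omega$ of $B$ whose set of pole orders is $\Omega$.

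For large $b$, a general $\beta\in\omega^{-2}$ of pole order at most $b$ has pole order exactly $b$. As a section of $\omega^{-2}$, it has only simple zeros, and none of them is at the node. The ring $B\oplus\omega\sqrt\beta$ defines a double cover of $\Spec B$, which is smooth except for two nodes. Since $b$ is odd, the cover is ramified over $P$. Its pole orders at the point above $P$ form the set $H(b)$. So $H(b)$ is a numerical semigroup with a nodal model, and $C(H(b))$ is smoothable by Lemma \ref{model}(2). By the definition of $\Omega$, exactly one of $k$ and $2f+b-k$ lies in $H(b)$ for each integer $k$. Thus $H(b)$ is symmetric.

Suppose that a smooth pointed curve $(X,P')$ has semigroup $H(b)$. Choose functions $f_1,f_2$, regular away from $P'$, with pole orders $2m$ and $2m+2$. The degree of $K(X)$ over $K(f_1,f_2)$ divides both numbers, so it is $1$ or $2$. In the first case $X$ has a plane model of degree at most $2m+2$. This is impossible for large $b$, since the genus of $X$ is at least $(b-1)/2$.

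So $X$ has an involution fixing $f_1$ and $f_2$, and hence fixing $P'$. Invariant functions have even pole order at $P'$, and anti-invariant functions have odd pole order. Therefore the image of $P'$ in the quotient curve has semigroup $\{h: 2h\in H(b)\}=H$. This contradicts Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{GLP}

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{On Zariski's criterion for equisingularity and non-smoothable monomial curves}, preprint, 1980.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Minimal non-Weierstrass semigroups}, preprint, 2026.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[Hu]{Hu} A. Hurwitz, \emph{\"Uber algebraische Gebilde mit eindeutigen Transformationen in sich}, Math. Ann. \textbf{41} (1893), 403--442.

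\bibitem[Mu]{Mu} D. Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

\bibitem[Na]{Na} M. B. Nathanson, \emph{Sums of finite sets of integers}, Amer. Math. Monthly \textbf{79} (1972), 1010--1012.

\bibitem[Pf]{Pf} N. Pflueger, \emph{Weierstrass semigroups on Castelnuovo curves}, J. Algebra \textbf{582} (2021), 117--135.

\bibitem[Pi]{Pi} H. C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[St]{St} J. Stevens, \emph{Non-smoothable curve singularities}, preprint, 2025.

\bibitem[To]{To} F. Torres, \emph{Weierstrass points and double coverings of curves. With application: symmetric numerical semigroups which cannot be realized as Weierstrass semigroups}, Manuscripta Math. \textbf{83} (1994), 39--58.

\bibitem[V]{V} T. Vu, \emph{Periodicity of Betti numbers of monomial curves}, J. Algebra \textbf{418} (2014), 66--90.

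\end{thebibliography}

\end{document}
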